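\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainone}{Theorem \ref{main1} (Main Theorem 1)}
\newtheorem*{maintwo}{Theorem \ref{main2} (Main Theorem 2)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A universal constant in Simon's volume problem]{Twisted Alexander modules and a universal constant in Simon's volume problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon conjectured that an epimorphism of knot groups cannot increase volume. We study epimorphisms of 3-manifold groups whose twisted Alexander module has rank zero, and show that the best constant in the volume inequality for them is universal. It can be read off from the finite covers of any one closed hyperbolic 3-manifold. Hence the conjecture for all knots, satellites included, follows from a single inequality for the covers of a single manifold. We also use twisted Alexander modules to bound guts from below. This gives the expected inequality up to a term counting $I$-bundles that lie in the kernel. We do not determine the constant, so the conjecture itself is not settled here.
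\end{abstract}

\maketitle

\section{Introduction}

Suppose that the group of a knot $K$ maps onto the group of a knot $J$. Simon conjectured that the genus and the volume of $K$ are then at least those of $J$ \cite[Problem 1.12]{Ki97}.

The genus can be reached through homology. McMullen \cite{Mc02} and Friedl and Kim \cite{FK08} bounded the Thurston norm from below by Alexander norms and twisted Alexander norms. The twisted Alexander polynomials of $J$ divide the corresponding polynomials of $K$ \cite{KSW05}. Friedl and L\"uck \cite{FL19} developed this approach with $L^2$-coefficients, and S\'anchez-Peralta \cite{SP26} recently completed it and proved the genus conjecture.

Less is known about volume. If the epimorphism is induced by a map of nonzero degree, the inequality is Gromov's \cite{Gr82}. But an epimorphism may kill the longitude, and then the fundamental class gives no information. Agol and Liu \cite{AL12} bounded the volume of a hyperbolic target by the presentation length of the source. Agol and Ren \cite{AR26} proved a related monotonicity theorem for ribbon concordances of fibered knots.

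What replaces the degree is the vanishing of the rank of a twisted Alexander module. Let $N$ be an aspherical 3-manifold whose boundary is empty or toral. We call a pair $(M,f)$ \emph{admissible over $N$} if $M$ is a closed 3-manifold, $f\colon\pi_1(M)\to\pi_1(N)$ is an epimorphism, and
\[
f_*[M]=0\in H_3(\pi_1(N);\Z),\qquad b_1^{(2)}(M;f)=0 .
\]
The first condition says that the degree is zero. It is automatic if $N$ has boundary. The number $b_1^{(2)}(M;f)$ is the rank of the Alexander module of $M$ twisted by the regular representation of $\pi_1(N)$ (Section \ref{sec:modules}). Every epimorphism of knot groups gives an admissible pair. Writing $\|-\|$ for simplicial volume, we put
\[
v(N)=\inf\{\,\|M\| \ :\ (M,f)\text{ is admissible over }N\,\}.
\]
For a closed hyperbolic 3-manifold $O$ we put
\[
\kappa(O)=\inf\{\,v(O')/\|O'\|\ :\ O'\text{ is a finite cover of }O\,\}.
\]
Our first result says that the covers of one manifold already contain the worst case of the problem.

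\begin{mainone}
The number $\kappa=\kappa(O)$ is the same for all closed hyperbolic 3-manifolds $O$, and $\kappa\le 2$. If $N$ is any aspherical 3-manifold with empty or toral boundary and $(M,f)$ is admissible over $N$, then
\[
\|M\|\ \ge\ \kappa\,\|N\| .
\]
\end{mainone}

For knots, with exteriors denoted by $X(K)$, this has the following meaning.

\begin{corollary}\label{cor:knots}
Let $f\colon\pi_1(X(K))\to\pi_1(X(J))$ be an epimorphism of knot groups. Then $\|X(K)\|\ge\frac{\kappa}{2}\|X(J)\|$. If $f$ kills the longitude, then $\|X(K)\|\ge\kappa\|X(J)\|$.

In particular, if $\kappa(O)\ge1$ for one closed hyperbolic 3-manifold $O$, then Simon's volume conjecture holds for all $K$ and all hyperbolic $J$. If $\kappa(O)=2$ for one $O$, then it holds for all $K$ and $J$.
\end{corollary}

We are therefore free to choose the target. It may be arithmetic or right-angled, or it may contain a large totally geodesic surface. In the last case twisted Alexander modules give lower bounds on volume, much as they give lower bounds on the Thurston norm.

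Let $S$ be a closed incompressible surface in a closed hyperbolic 3-manifold $M$, and cut $M$ along $S$. A \emph{window} is a component of the characteristic submanifold of the result which is an $I$-bundle over a surface of negative Euler characteristic. Let $w(S)$ be minus the total Euler characteristic of the windows. Let $v_8$ be the volume of the regular ideal octahedron.

\begin{maintwo}
Let $N$ be a closed hyperbolic 3-manifold and let $\Sigma\subset N$ be a closed, two-sided, embedded, totally geodesic surface. Let $(M,f)$ be admissible over $N$, with $M$ hyperbolic. Then $f$ is induced by a map for which the preimage $S$ of $\Sigma$ is incompressible, $|\chi(S)|\ge2|\chi(\Sigma)|$, and the group of every window lies in the kernel of $f$. Moreover
\[
\vol(M)\ \ge\ v_8\bigl(2|\chi(\Sigma)|-w(S)\bigr).
\]
\end{maintwo}

There are pairs $(N,\Sigma)$ for which $v_8|\chi(\Sigma)|/\vol(N)$ is arbitrarily close to $1$ (Section \ref{sec:examples}). For these, Theorem \ref{main2} is the inequality that $\kappa=2$ would predict, up to an arbitrarily small relative error and the term $w(S)$. We have not been able to remove that term. This paper proves no lower bound on $\kappa$, and it does not prove Simon's conjecture.

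The main step towards Theorem \ref{main1} is a semicontinuity theorem for $v$ (Theorem \ref{thm:stable}). Suppose that a group looks like a large cover of $N$ at most of its points. Then an admissible pair over $N$ can be moved to that group with a negligible gain in volume. The move destroys surjectivity and the vanishing of the rank, and we restore both by a small number of short surgeries. To compare two different hyperbolic manifolds we use that their groups are lattices in the same Lie group, together with property MD. We learned this device from the work of Frigerio, L\"oh, Pagliantini and Sauer \cite{FLPS16} on stable integral simplicial volume.

\medskip
\noindent{\bf Outline of the paper:}
Section \ref{sec:modules} recalls twisted Alexander modules and relates admissible pairs to knots. In Section \ref{sec:constant} we state Theorem \ref{thm:stable} and deduce Theorem \ref{main1} from it. Section \ref{sec:guts} proves Theorem \ref{main2}, and Section \ref{sec:examples} contains examples. Theorem \ref{thm:stable} is proved in Section \ref{sec:surgery}.

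\medskip
\noindent{\bf Notations and conventions:}
Unless we say otherwise, 3-manifolds are compact, connected and oriented. A 3-manifold is hyperbolic if its interior has a complete hyperbolic metric of finite volume. For such manifolds, volume and simplicial volume are proportional. We use the same letter for a homomorphism to the group of an aspherical space and for a map inducing it. Simplicial complexes are finite, apart from covering spaces. A sequence of complexes has \emph{bounded geometry} if the valences of all their vertices have a common bound.

\section{Twisted Alexander modules}\label{sec:modules}

\subsection{Ranks}
Let $X$ be a finite connected complex and $f\colon\pi_1(X)\to H$ a homomorphism. We write $b_j^{(2)}(X;f)$ for the $L^2$-Betti numbers of the $H$-cover of $X$ defined by $f$; see \cite{Lu02}. For $j=1$ this number depends only on $\pi_1(X)$ and $f$.

Suppose that $H$ is torsion-free and satisfies the Atiyah conjecture. Then the division closure $\D(H)$ of $\Q[H]$ in the algebra $\mathcal U(H)$ of affiliated operators is a skew field with involution. We call $H_j(X;\D(H))$ the \emph{$j$-th twisted Alexander module}. It satisfies
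\[
b_j^{(2)}(X;f)=\dim H_j(X;\D(H))=\dim H^j(X;\D(H)),
\]
and Poincar\'e duality holds with these coefficients. This applies to surface groups, knot groups and groups of hyperbolic 3-manifolds; see \cite[Section 3]{FL19}.

We use the following standard facts from \cite{Lu02}.
\begin{enumerate}
\item[(L1)] If $f$ is onto, then passing to a subgroup of index $d$ in $H$, and to the corresponding cover of $X$, multiplies $b_j^{(2)}$ by $d$.
\item[(L2)] An aspherical 3-manifold with empty or toral boundary has vanishing $L^2$-Betti numbers.
\item[(L3)] Let $\Delta$ be the combinatorial Laplacian on the $\ell^2$ 1-chains of the $H$-cover, and let $c\ge\|\Delta\|$. Then $\tr(1-\Delta/c)^k$ decreases to $b_1^{(2)}(X;f)$ as $k\to\infty$. This trace is a sum of one term in $[0,1]$ for each edge of $X$. Each term depends only on a neighbourhood of a lift of the edge, whose radius depends only on $k$.
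\item[(L4)] Let $A\le H$, and let $g_1,\dots,g_n$ lie in distinct cosets $g_jA$. If $\sum g_ju_j=0$ with $u_j\in\D(A)$, then all $u_j$ vanish.
\end{enumerate}
To see (L4), recall that $\mathcal U(A)$ is the Ore localization of the von Neumann algebra of $A$. After clearing a common denominator, the summands have disjoint supports in $\ell^2(H)$.

\subsection{Admissible pairs}

\begin{lemma}\label{lem:cover}
If $N'\to N$ is a cover of degree $d$, then $v(N')\le d\,v(N)$.
\end{lemma}

\begin{proof}
Let $(M,f)$ be admissible over $N$, and pull the cover back to $M$. The resulting manifold $M'$ is connected, its group maps onto $\pi_1(N')$, and $\|M'\|=d\|M\|$. The image of $[M']$ is the transfer of $f_*[M]$, so it is zero. The rank vanishes by (L1).
\end{proof}

\begin{lemma}\label{lem:knots}
Let $f\colon\pi_1(X(K))\to\pi_1(X(J))$ be an epimorphism. Then $v(X(J))\le2\|X(K)\|$. If $f$ kills the longitude, then $v(X(J))\le\|X(K)\|$.
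\end{lemma}

\begin{proof}
Put $H=\pi_1(X(J))$ and $\D=\D(H)$. Note that $H_3(H;\Z)=0$.

The exterior $X(K)$ is homotopy equivalent to a 2-complex with trivial second rational homology. So the augmentation of its second boundary matrix has full rank. By \cite{SP26}, knot groups are Lewin. In particular, the rank over $\D$ of a matrix over $\Q[H]$ is at least the rank of its augmentation. Hence $H_2(X(K);\D)=0$. Since $H$ is infinite and $\chi(X(K))=0$, all the modules $H_j(X(K);\D)$ vanish.

The boundary torus has infinite image in $H$, so its twisted homology vanishes too. By Mayer--Vietoris, the double of $X(K)$ is admissible over $X(J)$, using $f$ on both halves. Its simplicial volume is at most $2\|X(K)\|$.

If $f$ kills the longitude, it factors through the group of the 0-surgery $M$ on $K$. Then $H_1(M;\D)$ is a quotient of $H_1(X(K);\D)=0$, so $M$ is admissible. Dehn filling does not increase simplicial volume \cite{Gr82}.
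\end{proof}

\section{The universal constant}\label{sec:constant}

\subsection{Approximations}
Given numbers $d_i\to\infty$, we say that \emph{almost all} objects of some kind have a property if the number of exceptions for the index $i$ is $o(d_i)$.

\begin{definition}\label{def:approx}
Let $N$ be a triangulated 3-manifold with $n_0$ vertices. A sequence of 3-manifolds $N_i$ \emph{approximates $N$ with degrees $d_i\to\infty$} if the following data exist: connected simplicial complexes $Y_i$ of bounded geometry with $\pi_1(Y_i)\cong\pi_1(N_i)$, simplicial complexes $Z_i$ with $n_0d_i$ vertices, and maps
\[
N\xleftarrow{\ p_i\ }Z_i\xrightarrow{\ g_i\ }Y_i
\]
with the following properties.
\begin{enumerate}
\item[(A1)] The map $p_i$ is simplicial and injective on the star of each vertex. Almost all vertices $z$ are \emph{regular}, meaning that the star of $z$ is mapped onto the star of $p_i(z)$.
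\item[(A2)] There is a constant $C$ such that $g_i$ sends vertices to vertices, at most $C$ to one, and sends edges to edge paths of length at most $C$. Almost all vertices of $Y_i$ are within distance $C$ of the image of a vertex.
\item[(A3)] For each $R$ there is an $R'$ such that the following holds for almost all vertices $z$ of $Z_i$. For any vertex $z'$, every edge path of length at most $R$ from $g_i(z)$ to $g_i(z')$ is homotopic, relative to its ends, to the image of an edge path of length at most $R'$ from $z$ to $z'$.
\item[(A4)] Each essential edge loop in $N$ has only $o(d_i)$ closed lifts to $Z_i$ whose image in $Y_i$ is null-homotopic.
\end{enumerate}
\end{definition}

Condition (A1) has two consequences that we use freely. First, each vertex of $N$ has $d_i+o(d_i)$ preimages, because the fibers over adjacent vertices correspond up to $o(d_i)$ exceptions. Second, for fixed $R$, the $R$-ball about almost every vertex consists of regular vertices. So any fixed finite collection of paths and homotopies in $N$ lifts at almost all base points.

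\begin{theorem}\label{thm:stable}
Let $N$ be aspherical with empty or toral boundary and with $v(N)<\infty$. If hyperbolic 3-manifolds $N_i$ approximate $N$ with degrees $d_i$, then
\[
v(N_i)\le d_i\,v(N)+o(d_i).
\]
\end{theorem}

We postpone the proof to Section \ref{sec:surgery}.

\subsection{Three constructions}
We pass from a fibered manifold to cusped hyperbolic manifolds, from these to closed ones, and from these to covers of $O$. Simplicial volume is asymptotically not lost at any stage.

\begin{lemma}\label{lem:drill}
Suppose that $N$ fibers over the circle and $\|N\|>0$. Then $N$ is approximated by hyperbolic manifolds $N_i$ with nonempty boundary and degrees $d_i$ such that $\|N_i\|\ge(1-o(1))d_i\|N\|$.
\end{lemma}

\begin{proof}
Take a connected fiber $F$. It has $\chi(F)<0$. By Myers \cite{My93}, there is a knot $L$ in $F\times(0,1)$ whose exterior $E$ in $F\times[0,1]$ is irreducible, boundary-irreducible, atoroidal and anannular. Triangulate $N$ so that a regular neighbourhood of $L$ is a subcomplex. Let $N_i$ be the $i$-fold cyclic cover of $N$ with the interior of one lift of this neighbourhood removed.

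The manifold $N_i$ is obtained from $E$ by identifying $F\times0$ with $F\times1$. By Myers' gluing lemma \cite[Lemma 2.1]{My93} it is again irreducible, boundary-irreducible, atoroidal and anannular. So it is hyperbolic by Thurston's theorem. The cyclic cover is a Dehn filling of $N_i$, whence $\|N_i\|\ge i\|N\|$.

Take $Y_i=Z_i=N_i$, let $g_i$ be the identity, and let $p_i$ be the restriction of the covering map. Then $d_i=i+O(1)$, and (A1)--(A3) are clear. Condition (A4) holds because a loop that is null-homotopic in $N_i$ projects to a null-homotopic loop in $N$.
\end{proof}

\begin{lemma}\label{lem:fill}
Suppose that $N$ is hyperbolic with nonempty boundary. Then $N$ is approximated by closed hyperbolic manifolds $N_i$ with degrees $d_i$ such that $\|N_i\|\ge(1-o(1))d_i\|N\|$.
\end{lemma}

\begin{proof}
Let $p_i\colon Z_i\to N$ be a tower of finite regular covers, of degrees $d_i$, whose groups have trivial intersection. Fix disjoint horospherical cross-sections of the cusps of $N$. They give a Euclidean metric on each boundary torus $T$ of $Z_i$. Let $\ell_T$ be the length of a shortest slope on $T$.

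We have $\min_T\ell_T\to\infty$. The area of $T$ is at least $\frac{\sqrt3}{2}\ell_T^2$, and the total area is $O(d_i)$. Hence $\sum_T\ell_T=o(d_i)$.

Let $N_i$ be the Dehn filling of $Z_i$ along these slopes. By \cite[Theorem 1.1]{FKP08} and geometrization, $N_i$ is hyperbolic for large $i$, and
\[
\vol(N_i)\ge\Bigl(1-\bigl(2\pi/\min_T\ell_T\bigr)^2\Bigr)^{3/2}d_i\vol(N).
\]

Represent the slope on $T$ by an edge loop that stays at bounded distance from a Euclidean geodesic. It can be chosen of length $O(\ell_T)$ and passing through each vertex a bounded number of times. Attach a disk along it. Triangulate the disk by a collar together with a zigzag triangulation of the inner polygon. This uses $O(\ell_T)$ triangles and keeps the valence bounded.

Let $Y_i$ be the resulting complex and $g_i$ the inclusion. Only $o(d_i)$ simplices were added, so (A1)--(A3) hold. An essential loop in $N$ has no closed lift to $Z_i$ when $i$ is large, which gives (A4).
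\end{proof}

For the third construction we need the following fact. Let $\Lambda$ be the group of a closed hyperbolic 3-manifold and $\mathcal A$ a finite set. Then the finitely supported invariant probability measures on $\mathcal A^\Lambda$ are weak$^*$ dense among all invariant probability measures. This is one of the equivalent forms of Kechris' property MD \cite{Ke12}. It holds for $\Lambda$ by the theorem of Bowen and Tucker-Drob \cite{BT13} and virtual fibering \cite{Ag13}; see also \cite{FLPS16}.

\begin{lemma}\label{lem:lattice}
Let $N$ and $O$ be closed hyperbolic 3-manifolds. Then $N$ is approximated by finite covers $O_i$ of $O$ with degrees $d_i$ such that $\|O_i\|\ge(1-o(1))d_i\|N\|$.
\end{lemma}

\begin{proof}
Regard $H=\pi_1(N)$ and $\Lambda=\pi_1(O)$ as lattices in $L=\operatorname{Isom}^+(\HH^3)$. The group $\Lambda$ acts on the right on $\mathcal X=H\backslash L$ and preserves the Haar probability measure.

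Triangulate $N$, and let $\mathcal T$ be the lifted triangulation of $\HH^3$. For $x=Hg$ put $\mathcal T_x=g^{-1}\mathcal T$. It comes with a covering map to $N$, and $\mathcal T_{x\lambda}=\lambda^{-1}\mathcal T_x$.

Let $D\subset\HH^3$ be a bounded Borel set meeting each $\Lambda$-orbit once, with a Borel linear order. Number the vertices of $\mathcal T_x$ in $D$ as $1,\dots,n(x)$. The vertices of $\mathcal T_x$ are then the pairs $(\lambda,j)$ with $\lambda\in\Lambda$ and $j\le n(x\lambda)$. By Fubini's theorem the mean of $n$ is
\[
\bar n=n_0\vol(O)/\vol(N).
\]
Let the \emph{label} of $x$ record three things: the number $n(x)$, the images in $N$ of the vertices in $D$, and the list of simplices of $\mathcal T_x$ having a vertex in $D$, written in terms of pairs. By compactness the labels form a finite set $\mathcal A$.

\emph{Finite models.}
Apply property MD to the law of the labelling $\lambda\mapsto\operatorname{label}(x\lambda)$. We obtain labelled finite $\Lambda$-sets with invariant probability measures whose local statistics converge to those of $\mathcal X$. For a finite set $E\subset\Lambda$, call a point $\omega$ \emph{$E$-good} if there is an $x\in\mathcal X$ such that $\omega\lambda$ and $x\lambda$ have the same label for all $\lambda\in E$.

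Choose finite sets $E_i$ exhausting $\Lambda$ so slowly that the probability of not being $E_i$-good is at most some $\varepsilon_i>0$ with $\varepsilon_i\to0$. On at least one orbit $\Omega_i$, the quantity
\[
(\text{mean of }n)+\varepsilon_i^{-1/2}\,(\text{proportion of points that are not $E_i$-good})
\]
is at most its overall mean, which is at most $\bar n+o(1)$. On $\Omega_i$ the proportion of bad points therefore tends to zero, and the mean of $n$ is at most $\bar n+o(1)$.

Since $\Lambda$ is residually finite, we may replace $\Omega_i$ by a transitive $\Lambda$-set covering it, on which each fixed nontrivial element has no fixed point for large $i$. Let $O_i$ be the cover of $O$ defined by $\Omega_i$.

\emph{The complexes.}
Let $E\subset\Lambda$ be a fixed finite symmetric set that contains $1$ and all products of two elements, or their inverses, occurring in the labels. The vertices of $Z_i$ are the pairs $(\omega,j)$ with $\omega$ an $E$-good point and $j\le n(\omega)$. A simplex $\{(\lambda_k,j_k)\}$ in the label of such an $\omega$ gives the simplex $\{(\omega\lambda_k,j_k)\}$ of $Z_i$, provided that all these vertices are present. The labels define $p_i\colon Z_i\to N$.

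Each star in $Z_i$ is a subcomplex of a star in some $\mathcal T_x$. Around an $E_i$-good point, $Z_i$ is a copy of a ball in some $\mathcal T_x$, of radius tending to infinity. The vertices of $\mathcal T_x$ are uniformly dense in $\HH^3$, so $|\Omega_i|=O(d_i)$. Hence (A1) holds. Also
\[
d_i\le(1+o(1))\,|\Omega_i|\,\bar n/n_0=(1+o(1))\,\|O_i\|/\|N\|.
\]

Let $Y_i$ be $O_i$ with a triangulation lifted from $O$. Its vertices over a base vertex of $O$ are indexed by $\Omega_i$. Choose an edge loop $c_\lambda$ in $O$ for each $\lambda$, with $c_1$ constant and $c_{\lambda^{-1}}$ the reverse of $c_\lambda$. Let $g_i$ send $(\omega,j)$ to $\omega$. Let it send an edge that runs from $(\omega,j)$ to $(\omega\lambda,j')$ according to the label of $\omega$ to the lift of $c_\lambda$ at $\omega$. Boundaries of triangles go to null-homotopic loops and $O_i$ is aspherical, so $g_i$ extends over $Z_i$.

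Condition (A2) again follows from the uniform density of the vertices. For (A3), a path of length at most $R$ from $\omega$ to $\omega'$ represents an element $\lambda$ in a fixed finite set, and $\omega'=\omega\lambda$. Any two vertices $(1,j)$ and $(\lambda,j')$ are joined in $\mathcal T_x$ by an edge path of bounded length. When $\omega$ is $E_i$-good, this path gives the required path in $Z_i$.

For (A4), take a closed lift of a fixed loop in $N$, based over an $E_i$-good point, whose image is null-homotopic. The corresponding path in $\mathcal T_x$ begins at $(1,j)$ and ends at $(1,j)$. Since $\mathcal T_x$ is simply connected, the loop in $N$ is inessential.
\end{proof}

\subsection{Proof of the first main theorem}

\begin{theorem}[Main Theorem 1]\label{main1}
The number $\kappa=\kappa(O)$ is independent of the closed hyperbolic 3-manifold $O$, and $\kappa\le2$. For every aspherical 3-manifold $N$ with empty or toral boundary, $v(N)\ge\kappa\|N\|$.
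\end{theorem}

\begin{proof}
Fix $O$. We first prove that
\begin{equation}\label{eq:main}
v(N)\ge\kappa(O)\|N\|
\end{equation}
for all $N$. We may assume that $\|N\|>0$ and $v(N)<\infty$.

Suppose that hyperbolic manifolds $N_i$ approximate $N$, satisfy \eqref{eq:main}, and have $\|N_i\|\ge(1-o(1))d_i\|N\|$. Theorem \ref{thm:stable} gives
\[
\kappa(O)(1-o(1))\,d_i\|N\|\le v(N_i)\le d_i\,v(N)+o(d_i),
\]
so $N$ satisfies \eqref{eq:main} as well.

Finite covers of $O$ satisfy \eqref{eq:main} by definition. By Lemma \ref{lem:lattice}, so do all closed hyperbolic manifolds. By Lemma \ref{lem:fill}, so do all hyperbolic manifolds. By Lemma \ref{lem:drill}, so do all fibered manifolds.

A general $N$ with $\|N\|>0$ has a hyperbolic piece in its geometric decomposition. It therefore has a fibered finite cover, by the work of Agol, Wise and Przytycki--Wise \cite{Ag08,Ag13,Wi21,PW18}. Lemma \ref{lem:cover} now gives \eqref{eq:main} for $N$.

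Applying \eqref{eq:main} to the finite covers of a second closed hyperbolic manifold $O_1$ gives $\kappa(O_1)\ge\kappa(O)$. By symmetry these numbers are equal. Finally, Lemma \ref{lem:knots} applied to the identity map of a hyperbolic knot group gives $\kappa\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knots}]
The two inequalities follow from Theorem \ref{main1} and Lemma \ref{lem:knots}. They give the conjecture if $\kappa=2$. If $\kappa\ge1$, they give it for all epimorphisms that kill the longitude.

Suppose that $J$ is hyperbolic and that the longitude is not killed. The image of the meridian has infinite order in homology, while the image of the longitude is nontrivial and null-homologous. So these two images generate a free abelian group of rank two. Such a group is peripheral. Hence $f$ is induced by a proper map of nonzero degree, and $\|X(K)\|\ge\|X(J)\|$.
\end{proof}

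\section{Lower bounds on guts}\label{sec:guts}

In this section $N$ is a closed hyperbolic 3-manifold, $H=\pi_1(N)$, and $\Sigma\subset N$ is a closed, two-sided, embedded, totally geodesic surface. We fix an admissible pair $(M,f)$ and represent $f$ by a map transverse to $\Sigma$. This map has degree zero.

\subsection{The preimage of a surface}
The bounds on the Thurston norm in \cite{FK08,FL19} rest on the fact that the twisted homology of a dual surface surjects onto the twisted Alexander module. The next proposition is a substitute for this fact which does not require $\Sigma$ to be homologically nontrivial.

\begin{proposition}\label{prop:inject}
Let $\Sigma_0$ be a component of $\Sigma$, let $A=\pi_1(\Sigma_0)$, and let $S_0=f^{-1}(\Sigma_0)$. Then
\[
f^*\colon H^1(\Sigma_0;\D(A))\to H^1(S_0;\D(A))
\]
is injective.
\end{proposition}

\begin{proof}
Let $P\subset\HH^3$ be the lift of $\Sigma_0$ with stabilizer $A$. Let $\widehat M$ be the cover of $M$ with group $\Gamma=\ker f$, and let $\widehat f\colon\widehat M\to\HH^3$ be the equivariant lift of $f$. The surface $\widehat f^{-1}(P)$ divides $\widehat M$ into the preimages $\widehat M^\pm$ of the two half-spaces. Put $M_A=\widehat M/A$ and $M_A^\pm=\widehat M^\pm/A$. Then $M_A^+\cap M_A^-=S_0$.

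\emph{Both sides carry $A$.}
The manifold $\widehat M$ is connected, and $H$ acts properly and cocompactly on both $\widehat M$ and $\HH^3$. So there is an $R$ with the following property: for any path in $\HH^3$ from $\widehat f(x)$ to $\widehat f(y)$, there is a path from $x$ to $y$ whose image lies in the $R$-neighbourhood of the given path.

Choose $x$ with $\widehat f(x)$ on the positive side of $P$, at distance greater than $R$ from it. For $\alpha\in A$, join $\widehat f(x)$ to $\alpha\widehat f(x)$ by a path at constant distance from $P$. It follows that $x$ is joined to $\alpha x$ inside $\widehat M^+$. Hence the group of some component of $M_A^+$ maps onto $A$. The same holds for $M_A^-$. Therefore
\begin{equation}\label{eq:deep}
H^1(A;\D(A))\to H^1(M_A^\pm;\D(A))\quad\text{is injective for both signs.}
\end{equation}

\emph{Cutting off a class.}
Suppose that $a\in H^1(A;\D(A))$ vanishes on $S_0$. By Mayer--Vietoris there is a class $b\in H^1(M_A;\D(A))$ which restricts to $f^*a$ on $M_A^+$ and to zero on $M_A^-$. Its restriction to $\Gamma$ is an $A$-equivariant homomorphism
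\[
b\colon H_1(\widehat M;\Z)\to\D(A).
\]
This homomorphism vanishes on every loop contained in $\widehat M^+$ or in $\widehat M^-$, because $f^*a$ becomes trivial on $\widehat M$.

For a loop $\gamma$ in $\widehat M$ define
\[
B(\gamma)=\sum_{Ag\in A\backslash H}g^{-1}\,b(g\gamma)\ \in\ \D(H).
\]
The terms do not depend on the coset representatives. The sum is finite, since $\widehat f(\gamma)$ meets only finitely many of the planes $g^{-1}P$. Reindexing shows that $B(h\gamma)=hB(\gamma)$ for $h\in H$. So $B$ lies in the middle term of the exact sequence
\[
H^1(M;\D(H))\to\operatorname{Hom}_H\bigl(H_1(\widehat M;\Z),\D(H)\bigr)\to H^2(H;\D(H)).
\]
The left term vanishes by admissibility and the right term by (L2). Thus $B=0$, and by (L4) the class $b$ vanishes on $\Gamma$.

Since $\pi_1(M_A)/\Gamma=A$, we have $b=f^*a'$ for some $a'\in H^1(A;\D(A))$. By \eqref{eq:deep}, restricting to $M_A^+$ gives $a'=a$, and restricting to $M_A^-$ gives $a'=0$.
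\end{proof}

\begin{corollary}\label{cor:chi}
If $S=f^{-1}(\Sigma)$ has no sphere components, then $|\chi(S)|\ge2|\chi(\Sigma)|$.
\end{corollary}

\begin{proof}
We treat each component $\Sigma_0$ separately. Let $S_1$ be the union of those components of $S_0$ whose groups have nontrivial, hence infinite, image in $A$. On the other components $f$ is null-homotopic. So $f^*$ remains injective after restriction to $S_1$, and the map $S_1\to\Sigma_0$ has total degree $\deg f=0$.

The spaces $H^1(\Sigma_0;\D(A))$ and $H^1(S_1;\D(A))$ have dimensions $|\chi(\Sigma_0)|$ and $|\chi(S_1)|$. The cup product form on the second space is nonsingular. It vanishes on the image of the first, because the degree is zero. A totally isotropic subspace has at most half the dimension.
\end{proof}

\subsection{Proof of the second main theorem}

\begin{theorem}[Main Theorem 2]\label{main2}
Suppose that $M$ is hyperbolic. Then $f$ can be chosen in its homotopy class so that $S=f^{-1}(\Sigma)$ is incompressible, $|\chi(S)|\ge2|\chi(\Sigma)|$, and the group of every window lies in $\ker f$. For this $S$,
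\[
\vol(M)\ge v_8\bigl(2|\chi(\Sigma)|-w(S)\bigr).
\]
\end{theorem}

\begin{proof}
Among the maps in the homotopy class that are transverse to $\Sigma$, choose one minimizing the sum of $|\chi|$ over the components of $S$ of negative Euler characteristic. Compressions of $S$ and the removal of spheres can be realized by homotopies of $f$ \cite[Lemma 6.5]{He76}, and they do not increase this sum. So we may assume that $S$ is incompressible and has no sphere components. Corollary \ref{cor:chi} applies.

Suppose that a window $W$ has nontrivial image in $H$. Lift $W$ to the universal cover. Its two horizontal boundary components are mapped into lifts $P,P'$ of $\Sigma$. A subgroup of index at most two in $\pi_1(W)$ preserves both components. Since $H$ is torsion-free, this subgroup contains an element with nontrivial image. The axis of that image lies in both $P$ and $P'$, so $P=P'$.

The lift of $W$ is mapped into the closure of one complementary region of the lifts of $\Sigma$. This region is convex and has $P$ as a face. In particular the whole horizontal boundary $\partial_hW$ lies on the same side of $S$, so $W$ is embedded in $M$.

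On a small neighbourhood of $W$, move $f$ along the geodesics perpendicular to $P$ until $W$ is mapped just past $P$. This homotopy is equivariant, and by convexity it crosses no other lift of $\Sigma$. The new preimage of $\Sigma$ is obtained from $S$ by replacing $\partial_hW$ with the vertical annuli of $W$. It has no sphere components, since the boundary curves of $\partial_hW$ are essential. Its Euler characteristic is $\chi(S)-\chi(\partial_hW)>\chi(S)$. This contradicts minimality.

The guts of $M$ cut along $S$ are the complement of the characteristic submanifold. The cut manifold has Euler characteristic $\chi(S)$, so the guts have Euler characteristic $-(|\chi(S)|-w(S))$. The theorem of Agol, Storm and Thurston \cite[Theorem 9.1]{AST07}, together with Miyamoto's bound \cite{Mi94}, says that $\vol(M)\ge-v_8\,\chi(\text{guts})$. This gives the inequality.
\end{proof}

\section{Examples}\label{sec:examples}

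\subsection{The two hypotheses}
Let $-J$ be the reverse mirror image of $J$. Folding gives an epimorphism from the group of $J\#-J$ onto that of $J$. It kills the longitude, and the source has exactly twice the simplicial volume of the target. So the second inequality in Corollary \ref{cor:knots} is sharp if $\kappa=2$.

The condition on the rank cannot be dropped. Suppose that $\pi_1(N)$ is generated by $r$ elements. It is then a quotient of the group of $M=\#^r(S^1\times S^2)$, by a map of degree zero, and $\|M\|=0$. Here $b_1^{(2)}(M;f)=r-1$.

\subsection{Efficient targets}
For each $g\ge2$, Frigerio, Martelli and Petronio \cite{FMP03} construct compact hyperbolic 3-manifolds with connected geodesic boundary of genus $g$, built from $g$ regular truncated tetrahedra. Each tetrahedron has volume less than $v_8$. Let $O_g$ be the double of such a manifold, and let $\Sigma$ be the doubling surface. Then
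\[
v_8|\chi(\Sigma)|=(2g-2)v_8>\Bigl(1-\frac1g\Bigr)\vol(O_g),
\]
and the same inequality holds in every finite cover $O'$ of $O_g$. If $(M,f)$ is admissible over $O'$ and $M$ is hyperbolic, then Theorem \ref{main2} gives
\[
\vol(M)+v_8\,w(S)\ >\ 2\Bigl(1-\frac1g\Bigr)\vol(O').
\]
By Theorem \ref{main1}, the covers of any one $O_g$ determine $\kappa$. For hyperbolic sources over these covers, the only obstacle to the ratio $2-2/g$ comes from $I$-bundles whose groups lie in the kernel.

\section{Approximation and surgery}\label{sec:surgery}

This section proves Theorem \ref{thm:stable}. Here ``bounded'' always means bounded independently of $i$.

\subsection{Almost covers}
Let $M$ be a closed triangulated 3-manifold. Let $M_i$ be closed oriented triangulated 3-manifolds of bounded geometry, not necessarily connected. We call them \emph{almost covers of $M$ of degree $d_i$} if the following holds. There are subcomplexes containing almost all simplices of $M_i$, and orientation-preserving simplicial maps from these subcomplexes to $M$. These maps are injective on stars, and each simplex of $M$ has $d_i+o(d_i)$ preimages.

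\begin{lemma}\label{lem:almost}
In this situation, $\|M_i\|\le d_i\|M\|+o(d_i)$.
\end{lemma}

\begin{proof}
Order the vertices of $M$, and order those of $M_i$ compatibly. Let $t$ and $t_i$ be the resulting simplicial fundamental cycles. Let $z$ be any real singular fundamental cycle of $M$, and write $z-t=\partial b$.

Form $z_i$ and $b_i$ by replacing each singular simplex of $z$ and $b$ with the sum of its lifts to the interior of the given subcomplex of $M_i$. A fixed singular simplex has $d_i+o(d_i)$ such lifts, and almost all lifts of one of its faces extend to it. Hence
\[
\|t_i+\partial b_i-z_i\|_1=o(d_i),\qquad \|z_i\|_1\le d_i\|z\|_1+o(d_i).
\]
The chain $t_i+\partial b_i$ is a fundamental cycle of $M_i$. Taking the infimum over $z$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}
Fix an admissible pair $(M,f)$ over $N$, and data as in Definition \ref{def:approx}. Put $\Pi_i=\pi_1(Y_i)$ and $\D_i=\D(\Pi_i)$. By Lemma \ref{lem:almost}, it suffices to construct admissible pairs over $N_i$ whose manifolds are almost covers, of degree $d_i$, of a fixed subdivision of $M$.

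\medskip
\noindent\emph{Step 1: pulling back a null-bordism.}
The oriented bordism group $\Omega_3(N)$ is isomorphic to $H_3(N;\Z)$. So there is a compact oriented 4-manifold $W$ with $\partial W=M$ over which $f$ extends. Triangulate $W$ so that $f\colon W\to N$ is simplicial.

Form the fiber product $E_i=W\times_NZ_i$. Consider the full subcomplex of $E_i$ on the vertices $(w,z)$ for which the 3-ball about $z$ consists of regular vertices. Let $W_i$ be its regular neighbourhood in the second barycentric subdivision of $E_i$. Near $W_i$ the projection $E_i\to W$ is a local homeomorphism, so $W_i$ is a compact oriented PL 4-manifold.

Put $M_i^1=\partial W_i$. The simplices of $M_i^1$ that do not lie over $M$ lie at bounded distance from non-regular vertices, so there are $o(d_i)$ of them. Thus the $M_i^1$ are almost covers of the second subdivision of $M$.

From now on $M$ carries this subdivision. After a standard simplicial approximation, the projections $q_i\colon M^1_i\to Z_i$ and the map $f$ are simplicial and compatible with each other. The map
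\[
F_i=g_i\circ q_i\colon M_i^1\to Y_i
\]
extends over $W_i$. It sends edges to paths of bounded length, and a bounded number of vertices to each vertex.

\medskip
\noindent\emph{Step 2: restoring surjectivity.}
By (A1) and (A2), there is an $R_0$ such that almost all vertices of $Y_i$ are within distance $R_0$ of the image of a vertex of $M_i^1$. For each of the remaining vertices, add a disjoint 3-sphere, triangulated as the boundary of a 4-simplex and mapped to that vertex.

Consider triples $(x,\gamma,x')$, where $x,x'$ are vertices of the enlarged manifold and $\gamma$ is an edge path from $F_i(x)$ to $F_i(x')$ of length at most $2R_0+1$. Each $x$ occurs in a bounded number of triples.

We claim that for almost all triples, $\gamma$ is homotopic relative to its ends to the image of an edge path of bounded length from $x$ to $x'$. We may discard the triples that involve an added sphere. By (A3), we may assume that $\gamma$ is homotopic to $g_i(\delta)$, where $\delta$ is a path of bounded length from $q_i(x)$ to $q_i(x')$. We may also assume that a large ball about $q_i(x)$ consists of regular vertices. Then $x$ and $x'$ lie over vertices $\bar x$ and $\bar x'$ of $M$.

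Since $f$ is onto on fundamental groups, there is an edge path $\bar c$ from $\bar x$ to $\bar x'$ with $f(\bar c)$ homotopic to $p_i(\delta)$. Only finitely many triples $(\bar x,p_i(\delta),\bar x')$ occur, so we need only finitely many such paths and homotopies. At almost all $x$ they all lift. The lift $c$ of $\bar c$ at $x$ has $q_i(c)$ homotopic to $\delta$ relative to its ends. So $c$ ends at $(\bar x',q_i(x'))=x'$. This proves the claim.

For each of the $o(d_i)$ exceptional triples, attach a new edge from $x$ to $x'$ and map it to $\gamma$. Call the resulting complex $X_i$. It has bounded valence, and now \emph{every} triple is realized by an edge path of bounded length in $X_i$.

\medskip
\noindent\emph{Step 3: short generators for the kernel.}
For each vertex $y$ of $Y_i$, choose a vertex $s(y)$ of $X_i$ and a path $\beta_y$ of length at most $R_0$ from $y$ to $F_i(s(y))$. Using Step 2, choose the following paths of bounded length.
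\begin{itemize}
\item For each edge $e$ of $Y_i$ from $y$ to $y'$, a path $s(e)$ from $s(y)$ to $s(y')$ whose image is homotopic to $\beta_y^{-1}e\beta_{y'}$.
\item For each vertex $x$ of $X_i$, a path $c_x$ from $x$ to $s(F_i(x))$ whose image is homotopic to $\beta_{F_i(x)}$.
\end{itemize}
Extend $s$ to edge paths by concatenation. Let $\mathcal L_i$ be the set consisting of
\begin{itemize}
\item the loops $s(\partial\tau)$, for the triangles $\tau$ of $Y_i$, and
\item the loops $\epsilon\cdot c_{x'}\cdot s(F_i(\epsilon))^{-1}\cdot c_x^{-1}$, for the edges $\epsilon$ of $X_i$, where $\epsilon$ runs from $x$ to $x'$.
\end{itemize}
These loops have bounded length, and their images in $Y_i$ are null-homotopic.

The paths $c_x$ and $s(e)$ show that $X_i$ is connected. Attach disks to $X_i$ along $\mathcal L_i$. Then $s$ induces a morphism from the fundamental groupoid of $Y_i$ to that of the enlarged complex. The paths $\beta_y$ and $c_x$ show that it is an inverse equivalence to $F_i$. Therefore $F_i\colon\pi_1(X_i)\to\Pi_i$ is onto, and $\mathcal L_i$ normally generates its kernel.

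By (L2) we have $H_1(\Pi_i;\D_i)=0$. It follows that lifts of the loops in $\mathcal L_i$ span $H_1(X_i;\D_i)$.

\medskip
\noindent\emph{Step 4: the rank is small.}
Let $\widehat X_i$ be the $\Pi_i$-cover of $X_i$, and let $\widehat M$ be the $\pi_1(N)$-cover of $M$. Fix $R$. We claim that for almost all vertices $x$ of $X_i$, the $R$-ball about a lift of $x$ in $\widehat X_i$ is isomorphic to the corresponding ball in $\widehat M$.

At almost all $x$, edge paths of bounded length in $M$ lift uniquely, and all edge paths of bounded length from $x$ arise in this way. Let $\bar c$ be a loop of bounded length in $M$. If $f(\bar c)$ is null-homotopic, then the homotopy lifts at almost all $x$, so $\bar c$ lifts to a closed loop in $\widehat X_i$. If $f(\bar c)$ is essential, then by (A4) this happens at only $o(d_i)$ vertices. There are finitely many loops to consider, so the claim follows.

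The combinatorial Laplacians of the $\widehat X_i$ and of $\widehat M$ have a common norm bound $c$. By (L3) and the claim, for every $k$,
\[
\limsup_{i\to\infty}\frac{b_1^{(2)}(X_i;F_i)}{d_i}\le\tr\bigl(1-\Delta_{\widehat M}/c\bigr)^k .
\]
As $k\to\infty$, the right side tends to $b_1^{(2)}(M;f)=0$. This is the upper semicontinuity usually attributed to Kazhdan.

Since $\D_i$ is a skew field, we can now choose from $\mathcal L_i$ a basis $\gamma_1,\dots,\gamma_m$ of $H_1(X_i;\D_i)$, with $m=o(d_i)$. These loops are distinct and have bounded length. So only a bounded number of them meet any one simplex.

\medskip
\noindent\emph{Step 5: surgery.}
Replace the edges attached in Step 2 by 1-handles. That is, for each such edge remove two small balls near its ends and glue in $S^2\times I$, compatibly with the orientations. This gives a closed connected oriented 3-manifold $M_i^2$ with $\pi_1(M_i^2)=\pi_1(X_i)$. It is null-bordant over $Y_i$: use $W_i$, a 4-ball for each added sphere, and the 4-dimensional 1-handles.

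Only a bounded number of handles end near each vertex. So after a bounded number of barycentric subdivisions, we can take the removed balls to be disjoint tetrahedra, and give each $S^2\times I$ a fixed triangulation. The loops $\gamma_j$ are still represented by loops of bounded length, with a bounded number meeting each tetrahedron.

Put these loops in general position. Each triangle is then crossed a bounded number of times, and in each tetrahedron a bounded number of pairs of boundary points must be joined by arcs. Up to the choice of the points and the arcs, there are only finitely many such patterns. So after a further bounded number of barycentric subdivisions, the $\gamma_j$ are homotopic to disjoint simple edge loops of bounded length.

Remove their regular neighbourhoods in the second derived subdivision, and call the result $E$. The boundary tori of $E$, with their meridians marked, have only finitely many combinatorial types. For each type choose a longitude, and a triangulated solid torus with the given boundary in which that longitude bounds a disk. Let $M_i^3$ be the result of filling $E$ with these solid tori.

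We have made a bounded number of subdivisions, and we may take this number to be independent of $i$. Apart from these subdivisions, only $o(d_i)$ simplices were changed. Hence the $M_i^3$ are almost covers, of degree $d_i$, of a fixed subdivision of $M$.

\medskip
\noindent\emph{Step 6: admissibility.}
The manifold $M_i^3$ is obtained from $M_i^2$ by integral surgery on loops that are null-homotopic in $Y_i$. So $F_i$ extends over the trace of the surgery, and $M_i^3$ is null-bordant over $Y_i$. Hence the image of $[M_i^3]$ in $H_3(\Pi_i;\Z)$ is zero. The group $\pi_1(E)$ maps onto $\pi_1(M_i^2)$, and so onto $\Pi_i$. Therefore $\pi_1(M_i^3)\to\Pi_i$ is onto.

It remains to check the rank. With coefficients in $\D_i$ we have the exact sequence
\[
H_2(M_i^2)\to H_2(M_i^2,E)\to H_1(E)\to H_1(M_i^2)\to0 .
\]
The meridian disks form a basis of $H_2(M_i^2,E)\cong\D_i^{\,m}$. The first map records equivariant intersection numbers with $\gamma_1,\dots,\gamma_m$. These classes are linearly independent, so by Poincar\'e duality the first map is onto.

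Thus $H_1(E)\cong H_1(M_i^2)$, and the chosen longitudes form a basis of $H_1(E)$. The map $H_1(E)\to H_1(M_i^3)$ is onto and kills the longitudes. We conclude that $H_1(M_i^3;\D_i)=0$.

So $M_i^3$ is admissible over $N_i$. Lemma \ref{lem:almost} gives
\[
v(N_i)\le\|M_i^3\|\le d_i\|M\|+o(d_i).
\]
Since $(M,f)$ was an arbitrary admissible pair over $N$, Theorem \ref{thm:stable} follows. \qed

\begin{thebibliography}{FLPS16}
\bibitem[Ag08]{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).
\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).
\bibitem[AL12]{AL12} I. Agol and Y. Liu, \emph{Presentation length and Simon's conjecture}, J. Amer. Math. Soc. 25 (2012).
\bibitem[AR26]{AR26} I. Agol and Q. Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.
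\bibitem[AST07]{AST07} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, J. Amer. Math. Soc. 20 (2007).
\bibitem[BT13]{BT13} L. Bowen and R. Tucker-Drob, \emph{On a co-induction question of Kechris}, Israel J. Math. 194 (2013).
\bibitem[FK08]{FK08} S. Friedl and T. Kim, \emph{Twisted Alexander norms give lower bounds on the Thurston norm}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[FL19]{FL19} S. Friedl and W. L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. Lond. Math. Soc. 118 (2019).
\bibitem[FLPS16]{FLPS16} R. Frigerio, C. L\"oh, C. Pagliantini and R. Sauer, \emph{Integral foliated simplicial volume of aspherical manifolds}, Israel J. Math. 216 (2016).
\bibitem[FMP03]{FMP03} R. Frigerio, B. Martelli and C. Petronio, \emph{Complexity and Heegaard genus of an infinite class of compact 3-manifolds}, Pacific J. Math. 210 (2003).
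\bibitem[FKP08]{FKP08} D. Futer, E. Kalfagianni and J. Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. 78 (2008).
\bibitem[Gr82]{Gr82} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).
\bibitem[He76]{He76} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.
\bibitem[Ke12]{Ke12} A. Kechris, \emph{Weak containment in the space of actions of a free group}, Israel J. Math. 189 (2012).
\bibitem[Ki97]{Ki97} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.
\bibitem[KSW05]{KSW05} T. Kitano, M. Suzuki and M. Wada, \emph{Twisted Alexander polynomials and surjectivity of a group homomorphism}, Algebr. Geom. Topol. 5 (2005).
\bibitem[L\"u02]{Lu02} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.
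\bibitem[Mc02]{Mc02} C. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[Mi94]{Mi94} Y. Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology 33 (1994).
\bibitem[My93]{My93} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).
\bibitem[PW18]{PW18} P. Przytycki and D. Wise, \emph{Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018).
\bibitem[SP26]{SP26} P. S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin 3-manifold groups}, arXiv:2603.26580.
\bibitem[Wi21]{Wi21} D. Wise, \emph{The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Studies 209, Princeton University Press, 2021.
\end{thebibliography}

\end{document}
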